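\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\numberwithin{equation}{section}

\newtheorem{counter}{}[section]
\theoremstyle{plain}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{proposition}[counter]{Proposition}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[counter]{Definition}
\theoremstyle{remark}
\newtheorem{example}[counter]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\CFn}{\mathsf{CF}^{\natural}}
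\newcommand{\An}{A^{\natural}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title{The character algebra modulo its radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu proved that the Grothendieck algebra of a pivotal finite tensor category $\C$ over an algebraically closed field $k$ embeds into the algebra of class functions, and that, for unimodular $\C$, the embedding is onto exactly when $\C$ is semisimple.
We show that the image always has a canonical complementary ideal, and that this ideal is nilpotent unless the characteristic of $k$ divides $\FPdim(\C)$.
In characteristic zero, the character map is therefore always an isomorphism modulo the radicals.
Unimodularity is not needed, and with a suitable definition of class functions neither is a pivotal structure.
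For the representation category of a finite group, the condition on the characteristic is also necessary.

As applications, we decompose the adjoint algebra in the monoidal center and prove a linkage principle: the blocks of a pivotal non-degenerate braided finite tensor category in characteristic zero correspond bijectively to the characters of its Grothendieck algebra.
\end{abstract}

\maketitle

\section{Introduction}

The characters of a finite group span its class functions precisely when the group algebra is semisimple.
Shimizu \cite{Shi17} extended this fact to tensor categories.
Let $\C$ be a finite tensor category over an algebraically closed field $k$, let $R$ be right adjoint to the forgetful functor $\mathcal{Z}(\C) \to \C$, and let $A = \int_X X \otimes X^*$ be the object of $\C$ underlying $R(\unit)$.
The algebra of class functions is
\begin{equation}
\label{eq:CF}
  \CF(\C) = \Hom_{\C}(A, \unit) \cong \End_{\mathcal{Z}(\C)}(R(\unit)).
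\end{equation}
If $\C$ is pivotal, internal characters define an algebra map $\ch$ from the Grothendieck algebra $\Gr_k(\C)$ to $\CF(\C)$.
The main results of \cite{Shi17} say that $\ch$ is injective and that, if $\C$ is unimodular, it is bijective if and only if $\C$ is semisimple.
The difference between the two algebras is left open there.
This paper compares their ring structures.

To see what to expect, consider a finite group $G$ in characteristic $p$.
A class function on $G$ is uniquely the sum of a linear combination of characters and a class function vanishing on the $p$-regular elements.
The functions of the second kind form an ideal, which is zero if $p$ does not divide $|G|$.
We show that a similar ideal exists for every finite tensor category.
It can be non-zero even in characteristic zero, but it is then nilpotent.

To dispense with the pivotal structure, we replace the left dual $X^*$ by the right dual $X^{\vee}$ and put
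\begin{equation*}
  \An = \int_{X \in \C} X \otimes X^{\vee}, \qquad \CFn(\C) = \Hom_{\C}(\An, \unit).
\end{equation*}
The map $\ch: \Gr_k(\C) \to \CFn(\C)$ is defined for every $\C$, and a pivotal structure identifies it with Shimizu's map.
We say that a non-zero algebraic integer $\lambda$ is \emph{prime to the characteristic} if $k$ has characteristic zero, or if $k$ has characteristic $p$ and at least one prime above $p$ does not divide $\lambda$.
Our main result (Theorems~\ref{thm:split} and~\ref{thm:nil}) is:

\begin{theorem*}
Let $\C$ be any finite tensor category over $k$.
\begin{enumerate}
\item There is a canonical algebra map $r: \CFn(\C) \to \Gr_k(\C)$ with $r \circ \ch = \id$. Thus $\CFn(\C) = \ch(\Gr_k(\C)) \oplus \N(\C)$, where $\N(\C)$ is the kernel of $r$.
\item If $\FPdim(\C)$ is prime to the characteristic, then the ideal $\N(\C)$ is nilpotent. Hence $\ch$ induces an isomorphism of algebras
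\begin{equation}
\label{eq:main}
  \Gr_k(\C) / \rad \Gr_k(\C) \cong \CFn(\C) / \rad \CFn(\C).
\end{equation}
\end{enumerate}
\end{theorem*}

The hypothesis in (2) cannot be dropped: for representations of a finite group, it is equivalent to the conclusion (Example~\ref{ex:group}).
It is not necessary for every individual category, since $\N(\C) = 0$ for all fusion categories, and we give no criterion when it fails.
Part (2) implies that $\ch$ is bijective whenever $\CFn(\C)$ is semisimple.
The converse is false, even in characteristic zero (Example~\ref{ex:64}).

Now let $\C$ be pivotal and satisfy the hypothesis in (2).
Then the indecomposable summands of $R(\unit)$ correspond to the simple $\Gr_k(\C)$-modules (Corollary~\ref{cor:summands}).
For spherical fusion categories in characteristic zero, this is due to Ostrik \cite[Theorem 2.13]{Ost15}.
If $\C$ is also braided and non-degenerate, then two simple objects lie in the same block if and only if they have the same open Hopf link invariants.
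Consequently,
\begin{equation}
\label{eq:rank}
  \text{rank of the open Hopf link matrix} = \text{number of blocks of $\C$}
\end{equation}
(Theorem~\ref{thm:blocks}).
This generalizes the invertibility of the $S$-matrix of a modular fusion category.

The closest earlier work is Shimizu's sequel \cite{Shi20}.
It relates class functions to symmetric linear forms on a finite-dimensional algebra and studies a filtration of $\CF(\C)$ that starts with the span of the characters.
We use the same point of view, and our concern is the multiplication.
For Hopf algebras, part (1) is an elementary property of Hattori--Stallings ranks, which Lorenz \cite{Lor97} applied to Grothendieck groups.
In the factorizable case, Cohen and Westreich \cite{CW08} and Gainutdinov and Runkel \cite{GR20} studied the span of the characters of projective objects.
It is also shown in \cite{GR20} that, in this case and in characteristic zero, $\Gr_k(\C)$ is semisimple only if $\C$ is.
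To our knowledge, \eqref{eq:main} and \eqref{eq:rank} are new even for Hopf algebras over $\mathbb{C}$.

The proof of (2) lets an idempotent of $\N(\C)$ act on the spaces $\Hom_{\C}(\An, Q_1 \otimes \dotsb \otimes Q_n)$, with $Q_i$ projective, and writes the action as a matrix product operator.
Such operators are known in connection with weak Hopf algebras \cite{Mol22}.
In characteristic zero we compute their traces, in the spirit of Polishchuk's Lefschetz reciprocity \cite{Pol14}.
In positive characteristic we use their cyclic symmetry, as in the Brauer construction for permutation modules \cite{Bro85} and the Cauchy theorem of Kashina, Sommerh\"auser and Zhu \cite{KSZ06}.

\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and collects facts on projective objects.
In Section~\ref{sec:split}, we attach a trace to each class function, compute the action of class functions in terms of these traces, and prove (1).
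Section~\ref{sec:nil} contains the proof of (2), preceded by the simpler case of Hopf algebras.
Section~\ref{sec:appl} gives the applications and two examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Finite tensor categories}

Our reference is \cite{EGNO}.
From now on, $\C$ is a strict finite tensor category over $k$, and functors are $k$-linear.
The tensor product is exact in each variable, the projective objects form a tensor ideal, and an object is projective if and only if it is injective.
Let $V_0, \dotsc, V_m$ represent the simple objects, and let $P_a$ be the projective cover of $V_a$.
We fix a projective generator $U$.

In a tensor product of morphisms, $X$ stands for $\id_X$.
For a finite-dimensional vector space $K$, we write $K \cdot X$ for the corresponding multiple of $X$.
The evaluation of the right dual is denoted by $\ev_X: X \otimes X^{\vee} \to \unit$.
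Thus $(Y \otimes X)^{\vee} = X^{\vee} \otimes Y^{\vee}$, and for $g: X \to Y$ we have
\begin{equation*}
  \ev_{Y \otimes X} = \ev_Y (Y \otimes \ev_X \otimes Y^{\vee}), \qquad
  \ev_Y (g \otimes Y^{\vee}) = \ev_X (X \otimes g^{\vee}).
\end{equation*}

The numbers $c_a = \FPdim(V_a)$ are positive algebraic integers.
Let $K_0(\C)$ be the split Grothendieck group of projective objects.
The element $\mathrm{Reg} = \sum_a c_a [P_a]$ of $\mathbb{R} \otimes K_0(\C)$ satisfies $\mathrm{Reg} \cdot [X] = \FPdim(X) \, \mathrm{Reg}$ for all $X$ \cite[Proposition 6.1.11]{EGNO}.
Since $\FPdim(\C) = \sum_a c_a \FPdim(P_a)$, it follows that
\begin{equation}
\label{eq:reg}
  \mathrm{Reg}^n = \FPdim(\C)^{n-1} \, \mathrm{Reg} \qquad (n \ge 1).
\end{equation}

\subsection{Traces}

For $Z \in \C$, let $h(Z)$ be the vector space spanned by symbols $[Y, \alpha]$, where $Y$ is projective and $\alpha: Y \to Z \otimes Y$.
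The relations are linearity in $\alpha$ and
\begin{equation}
\label{eq:cyclic}
  [Y, (Z \otimes g) \beta] = [Y', \beta g]
  \qquad (g: Y' \to Y, \ \beta: Y \to Z \otimes Y').
\end{equation}
Every projective object is a summand of a multiple of $U$.
Hence $h(Z)$ is also the quotient of $\Hom(U, Z \otimes U)$ by the relations \eqref{eq:cyclic} with $Y = Y' = U$.
The functor $h$ is right exact.

A \emph{trace} is a linear form on $h(\unit)$, that is, a family of linear forms $t_Y: \End(Y) \to k$, for $Y$ projective, such that $t_Y(g \beta) = t_{Y'}(\beta g)$.
Each $X \in \C$ defines a trace
\begin{equation*}
  \chi^X_Y(u) = \Tr \big( x \mapsto x u \ \text{on} \ \Hom(Y, X) \big),
\end{equation*}
which depends only on the composition factors of $X$.

An exact functor $\Psi$ from $\C$ to finite-dimensional vector spaces is represented by a projective object.
So a trace $t$ induces a symmetric linear form on $\End(\Psi)$, again written $t$.
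Suppose that $\Psi = \bigoplus_b \Hom(P_b, -) \otimes W_b$.
By the Yoneda lemma, the $b$-th diagonal component of $T \in \End(\Psi)$ has the form $\sum_l u_{bl} \otimes S_{bl}$, where $u_{bl} \in \End(P_b)$ acts by precomposition and $S_{bl} \in \End_k(W_b)$.
The cyclicity of $t$ gives
\begin{equation}
\label{eq:functor-trace}
  t(T) = \sum_{b, l} t(u_{bl}) \Tr(S_{bl}).
\end{equation}

\subsection{Tensoring with a projective object}

The next lemma is known in other forms (cf.\ \cite[\S2]{Shi20}).

\begin{lemma}
\label{lem:proj}
Let $Y$ be projective, and put $Y_b = Y \otimes V_b$.
\begin{enumerate}
\item There is an isomorphism $Y \otimes X \cong \bigoplus_b \Hom(P_b, X) \cdot Y_b$, natural in $X$.
\item The morphism $\Hom(U, X) \cdot (Y \otimes U) \to Y \otimes X$ with components $Y \otimes x$, for $x \in \Hom(U, X)$, has a section that is natural in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
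Identify $\C$ with the category of right modules over $E = \End(U)$.
Then $Y \otimes (-)$ becomes $(-) \otimes_E M$ for the bimodule $M = \Hom(U, Y \otimes U)$.
The functor is exact, so $M$ is flat as a left module.
For a simple right module $S$ and a simple left module $S'$, we therefore have
\begin{equation*}
  \mathrm{Tor}_1^{E \otimes E^{\mathrm{op}}}(S \otimes S', M) \cong \mathrm{Tor}_1^E(S \otimes_E M, S') = 0,
\end{equation*}
because $S \otimes_E M$ is projective.
The $S \otimes S'$ exhaust the simple bimodules, so $M$ is a projective bimodule.

Thus $M$ is a direct sum of bimodules $E \epsilon \otimes \epsilon' E$ with $\epsilon, \epsilon'$ primitive idempotents.
This gives a decomposition as in (1) for some objects $Y_b$, and $X = V_b$ shows that $Y_b \cong Y \otimes V_b$.
A bimodule section of the action $E \otimes_k M \to M$ gives (2).
\end{proof}

\section{Class functions and traces}
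\label{sec:split}

\subsection{The algebra of class functions}

A dinatural family $W \to X \otimes X^{\vee}$ amounts to a natural transformation $W \otimes X^{\vee\vee} \to X$ between exact functors, and hence to an $\End(U)$-linear morphism at $X = U$.
So the end $\An$ exists.
If $\pi_X: \An \to X \otimes X^{\vee}$ is its universal family, then $\pi_U$ identifies
\begin{equation}
\label{eq:kernel}
  \An = \bigcap_{x \in \End(U)} \mathrm{Ker}(x \otimes U^{\vee} - U \otimes x^{\vee}) \subset U \otimes U^{\vee}.
\end{equation}

Tensoring is exact and so preserves this end.
Hence there is a unique morphism $\delta_Y: \An \to Y \otimes \An \otimes Y^{\vee}$ such that
\begin{equation*}
  (Y \otimes \pi_X \otimes Y^{\vee}) \, \delta_Y = \pi_{Y \otimes X} \qquad (X \in \C),
\end{equation*}
and $\delta_Y$ is dinatural in $Y$.
For $f, g \in \CFn(\C)$, we define $\tilde{f}: \An \to \An$ and $g \star f$ by
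\begin{equation*}
  \pi_Y \tilde{f} = (Y \otimes f \otimes Y^{\vee}) \, \delta_Y, \qquad g \star f = g \circ \tilde{f}.
\end{equation*}
The identity $\delta_{Y \otimes X} = (Y \otimes \delta_X \otimes Y^{\vee}) \delta_Y$ gives $\widetilde{g \star f} = \tilde{g} \tilde{f}$, and $\delta_{\unit} = \id$ gives $\pi_{\unit} \tilde{f} = f$.
Thus $\CFn(\C)$ is an algebra with unit $\pi_{\unit}$, and $f \mapsto \tilde{f}$ embeds it into $\End(\An)$.

The \emph{character} of $X$ is $\ch(X) = \ev_X \circ \pi_X$.
The definitions give at once
\begin{equation}
\label{eq:mult}
  \ch(Y) \star \ch(X) = \ch(Y \otimes X).
\end{equation}
A pivotal structure $j$ yields isomorphisms $j_{X^{\vee}}: X^{\vee} \to X^*$ compatible with tensor products.
They identify $\An$, $\star$ and $\ch$ with the adjoint algebra, the product and the internal character of \cite[\S3]{Shi17}.
Thus $\CFn(\C) = \CF(\C)$ for pivotal $\C$.

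\subsection{The trace of a class function}

For a projective object $P$, let $I_P$ be an object representing $\Hom(P, -)^*$.
We identify $\Hom(X, I_P)$ with $\Hom(P, X)^*$.
If $\{x\}$ is a basis of $\Hom(P, X)$ with dual basis $\{x^*\} \subset \Hom(X, I_P)$, then $\sum_x x \otimes (x^*)^{\vee}$ is dinatural in $X$.
So there is a morphism
\begin{equation*}
  \kappa_P: P \otimes I_P^{\vee} \to \An
  \quad \text{with} \quad
  \pi_X \kappa_P = \sum_x x \otimes (x^*)^{\vee}.
\end{equation*}

\begin{definition}
For $f \in \CFn(\C)$, we define $t^f_P \in \Hom(P, I_P) = \End(P)^*$ by
\begin{equation}
\label{eq:tf}
  f \kappa_P = \ev_{I_P} (t^f_P \otimes I_P^{\vee}) = \ev_P (P \otimes (t^f_P)^{\vee}).
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:trace}
The family $t^f$ is a trace, and $t^{\ch(X)} = \chi^X$.
\end{lemma}
\begin{proof}
A morphism $u: P \to P'$ induces $I_u: I_P \to I_{P'}$, and we have
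\begin{equation*}
  \kappa_{P'} (u \otimes I_{P'}^{\vee}) = \kappa_P (P \otimes I_u^{\vee}).
\end{equation*}
Indeed, after composing with $\pi_X$, both sides come from the tensor in $\Hom(P, X) \otimes \Hom(P', X)^*$ that represents precomposition with $u$.
Hence $t^f_{P'} \circ u = I_u \circ t^f_P$ in $\Hom(P, I_{P'}) = \Hom(P', P)^*$.
Evaluation on $y: P' \to P$ gives $t^f_{P'}(u y) = t^f_P(y u)$.

For $f = \ch(X)$, equation \eqref{eq:tf} gives $t^f_P = \sum_x x^* \circ x$.
Its value on $u \in \End(P)$ is $\sum_x \langle x^*, x u \rangle = \chi^X_P(u)$.
\end{proof}

\subsection{The action of class functions}

For $\alpha: Y \to Z \otimes Y$, put
\begin{equation*}
  \ch(Y, \alpha) = (Z \otimes \ev_Y) (\alpha \otimes Y^{\vee}) \, \pi_Y : \An \to Z.
\end{equation*}
By dinaturality, this defines a map $h(Z) \to \Hom(\An, Z)$, natural in $Z$.
It is bijective when $Z = Q$ is projective.
To see this, apply the exact functor $\Hom(-, Q)$ to \eqref{eq:kernel} and use $\Hom(U \otimes U^{\vee}, Q) \cong \Hom(U, Q \otimes U)$.

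We identify $h(Q)$ with $\Hom(\An, Q)$.
It is then a right $\CFn(\C)$-module by $z \cdot f = z \circ \tilde{f}$.
A projective presentation $Q' \to Q \to \unit \to 0$ exhibits $h(\unit)$ as the cokernel of a module map $h(Q') \to h(Q)$.
So $h(\unit)$ is a right $\CFn(\C)$-module too.

\begin{proposition}
\label{prop:action}
Let $Z$ be projective or $Z = \unit$, and let $\alpha: Y \to Z \otimes Y$ with $Y$ projective.
Decompose $Y \otimes X$ as in Lemma~\ref{lem:proj}~(1), and write the $b$-th diagonal component of the natural transformation $\alpha \otimes X$ as
\begin{equation*}
  \sum_l u_{bl} \otimes v_{bl} \in \End(P_b) \otimes \Hom(Y_b, Z \otimes Y_b),
\end{equation*}
where $u_{bl}$ acts by precomposition.
Then
\begin{equation}
\label{eq:action}
  [Y, \alpha] \cdot f = \sum_{b, l} t^f(u_{bl}) \, [Y_b, v_{bl}]
  \qquad (f \in \CFn(\C)).
\end{equation}
\end{proposition}
\begin{proof}
The case $Z = \unit$ follows from the projective case by lifting $\alpha$ along $Q \otimes Y \to Y$.
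So let $Z$ be projective, and write $I_b = I_{P_b}$.

The decomposition gives morphisms $p_b(x): Y_b \to Y \otimes X$ for $x \in \Hom(P_b, X)$ and $s_b(\xi): Y \otimes X \to Y_b$ for $\xi \in \Hom(X, I_b)$.
They satisfy $\sum_{b, x} p_b(x) s_b(x^*) = \id$, where $x$ runs over a basis.
By naturality,
\begin{equation*}
  p_b(x) = (Y \otimes x) \, p_b, \qquad s_b(\xi) = s_b \, (Y \otimes \xi),
\end{equation*}
where $p_b = p_b(\id_{P_b})$ and $s_b = s_b(\id_{I_b})$.
The dinaturality of $\pi$ now gives
\begin{align*}
  \pi_{Y \otimes X}
  &= \sum_{b, x} (p_b(x) \otimes s_b(x^*)^{\vee}) \, \pi_{Y_b} \\
  &= \sum_b (Y \otimes \pi_X \kappa_{P_b} \otimes Y^{\vee}) (p_b \otimes s_b^{\vee}) \, \pi_{Y_b}.
\end{align*}
Therefore $\delta_Y = \sum_b (Y \otimes \kappa_{P_b} \otimes Y^{\vee}) (p_b \otimes s_b^{\vee}) \pi_{Y_b}$.
Put $t_b = t^f_{P_b}$.
By \eqref{eq:tf},
\begin{equation*}
  \pi_Y \tilde{f} = \sum_b (Y \otimes \ev_{P_b} \otimes Y^{\vee}) (p_b \otimes s_b(t_b)^{\vee}) \, \pi_{Y_b}.
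\end{equation*}
Consequently,
\begin{align*}
  \ch(Y, \alpha) \, \tilde{f}
  &= \sum_b (Z \otimes \ev_{Y \otimes P_b}) \big( (\alpha \otimes P_b) p_b \otimes s_b(t_b)^{\vee} \big) \pi_{Y_b} \\
  &= \sum_b \ch \big( Y_b, \, (Z \otimes s_b(t_b)) (\alpha \otimes P_b) p_b \big).
\end{align*}
Finally, $(Z \otimes s_b(t_b)) (\alpha \otimes P_b) p_b = \sum_l t_b(u_{bl}) v_{bl}$ by the definition of $u_{bl}$ and $v_{bl}$.
\end{proof}

If $t^f = 0$, then $z \tilde{f} = 0$ for every morphism $z$ from $\An$ to a projective object.
Taking $z$ monic, we get $f = 0$.
So $f \mapsto t^f$ is injective.
By Lemma~\ref{lem:trace}, $\ch(X)$ then depends only on the class of $X$ in the Grothendieck group, and it is additive in this class.
By \eqref{eq:mult}, $\ch: \Gr_k(\C) \to \CFn(\C)$ is an algebra map.

\subsection{The retraction}

We can now prove the first part of the main result.

\begin{theorem}
\label{thm:split}
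The map
\begin{equation*}
  r: \CFn(\C) \to \Gr_k(\C), \qquad r(f) = \sum_{b = 0}^m t^f(\id_{P_b}) \, [V_b]
\end{equation*}
is a homomorphism of algebras, and $r \circ \ch = \id$.
\end{theorem}
\begin{proof}
The second claim follows from Lemma~\ref{lem:trace}, since $\chi^X(\id_{P_b})$ is the multiplicity of $V_b$ in $X$.
In particular, $r$ preserves the unit.

Write $[Y] = [Y, \id_Y] \in h(\unit)$.
By Proposition~\ref{prop:action},
\begin{equation*}
  [Y] \cdot f = \sum_b t^f(\id_{P_b}) \, [Y \otimes V_b].
\end{equation*}
So the elements $[Y]$ span a submodule $K$ of $h(\unit)$, on which $f$ acts in the same way as $\ch(r(f))$.
Hence, for $x = r(f \star g) - r(f) r(g)$, the element $\ch(x)$ acts on $K$ by zero.

Write $x = \sum_b x_b [V_b]$.
Applying the trace $\chi^{\unit}$ to $[Y] \cdot \ch(x) = 0$, we obtain
\begin{equation*}
  0 = \sum_b x_b \dim \Hom(Y \otimes V_b, \unit) = \sum_b x_b \dim \Hom(Y, V_b^*).
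\end{equation*}
Taking for $Y$ the projective cover of $V_b^*$ gives $x_b = 0$.
Thus $x = 0$.
\end{proof}

\begin{definition}
We denote the kernel of $r$ by $\N(\C)$.
\end{definition}

A trace has the same value on an idempotent as on the identity of its image.
Thus $f \in \N(\C)$ if and only if $t^f$ vanishes on every idempotent endomorphism of every projective object.

\section{Nilpotency of the complementary ideal}
\label{sec:nil}

This section is devoted to the following theorem.

\begin{theorem}
\label{thm:nil}
If $\FPdim(\C)$ is prime to the characteristic, then $\N(\C)$ is nilpotent.
\end{theorem}

Together with Theorem~\ref{thm:split}, it immediately gives:

\begin{corollary}
\label{cor:rad}
Under the same hypothesis,
\begin{equation*}
  \rad \CFn(\C) = \ch(\rad \Gr_k(\C)) \oplus \N(\C).
\end{equation*}
Hence \eqref{eq:main} holds, and restriction along $\ch$ is a bijection between the isomorphism classes of simple modules over the two algebras.
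If $\CFn(\C)$ is semisimple, then $\ch$ is bijective.
\end{corollary}

An ideal of a finite-dimensional algebra is nilpotent if it contains no non-zero idempotent.
We will rule out idempotents by a lemma about matrices.

\subsection{A lemma on idempotent matrices}
\label{subsec:matrices}

Let $B$ be a finite-dimensional algebra with a symmetric linear form $t$.
Let $J_0, \dotsc, J_m$ be disjoint finite sets, and suppose that an element $T_{ij} \in B$ is given whenever $i$ and $j$ lie in the same $J_a$.
For a word $w = (a_1, \dotsc, a_n)$ in the letters $0, \dotsc, m$, put $J_w = J_{a_1} \times \dotsb \times J_{a_n}$ and define the square matrix
\begin{equation}
\label{eq:O}
  O_w = \big( t(T_{i_1 j_1} T_{i_2 j_2} \dotsm T_{i_n j_n}) \big)_{\bi, \bj \in J_w}.
\end{equation}
Given numbers $c_0, \dotsc, c_m$, we write $c_w = c_{a_1} \dotsm c_{a_n}$.

\begin{lemma}
\label{lem:rank}
Assume that $t$ vanishes on all idempotents of $B$ and that every $O_w$ is idempotent.
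Let $c_0, \dotsc, c_m, \lambda, \mu$ be algebraic integers such that
\begin{equation}
\label{eq:growth}
  \sum_{|w| = n} c_w \rank O_w = \lambda^{n-1} \mu \qquad (n \ge 1).
\end{equation}
If $\lambda$ is prime to the characteristic, then $\mu = 0$.
\end{lemma}
\begin{proof}
Let $L$ be a number field containing the given numbers.

Suppose first that $k$ has characteristic zero, and embed $L$ in $k$.
Put $\theta = \sum_a c_a \sum_{i \in J_a} T_{ii}$.
The rank of an idempotent matrix is its trace, so \eqref{eq:growth} reads $t(\theta^n) = \lambda^{n-1} \mu$.
Hence
\begin{equation*}
  t(\varphi(\theta)) = \varphi(\lambda) \, \mu / \lambda
\end{equation*}
for every polynomial $\varphi$ with $\varphi(0) = 0$.
By the Chinese remainder theorem, we can choose such a $\varphi$ with $\varphi(\lambda) = 1$ and $\varphi(\theta)$ idempotent.
Thus $\mu = 0$.

Now suppose that $k$ has characteristic $p$.
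Choose a power $q$ of $p$ with $(\rad B)^q = 0$.
Modulo the span $[B, B]$ of the commutators, each $b \in B$ equals $\sum_i \gamma_i \epsilon_i + y$ with scalars $\gamma_i$, idempotents $\epsilon_i$ and $y \in \rad B$.
The $p$-th power map induces an additive map on $B / [B, B]$ (see \cite[\S7]{Lam}).
Therefore
\begin{equation}
\label{eq:q-power}
  t(b^q) = \sum_i \gamma_i^q \, t(\epsilon_i) + t(y^q) = 0 \qquad (b \in B).
\end{equation}

Let $n \ge q$ be a power of $p$.
The group $\Gamma = \mathbb{Z} / n \mathbb{Z}$ acts by rotation on words of length $n$.
Fix an orbit $\mathcal{O}$, and put
\begin{equation*}
  S = \bigsqcup_{w \in \mathcal{O}} J_w, \qquad O = \bigoplus_{w \in \mathcal{O}} O_w.
\end{equation*}
Then $\Gamma$ acts on $S$ by rotation.
Since $t$ is symmetric, $O$ is an idempotent endomorphism of the permutation module $k[S]$.

Let $S_0 \subset S$ be the set of points fixed by the subgroup of order $q$, and let $S_1$ be its complement.
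Write $\mathrm{pr}_0$ and $\mathrm{pr}_1$ for the corresponding $\Gamma$-linear projections of $k[S]$.
An element of $S_0$ is the $q$-fold repetition of a shorter sequence.
So an entry of $O$ indexed by $S_0 \times S_0$ is either zero or of the form $t(b^q)$.
By \eqref{eq:q-power}, $\mathrm{pr}_0 \, O \, \mathrm{pr}_0 = 0$, and hence
\begin{equation*}
  O = O \, \mathrm{pr}_1 + \mathrm{pr}_1 \, O \, \mathrm{pr}_0.
\end{equation*}
Thus the idempotent $O$ factors through $k[S_1] \oplus k[S_1]$, and its image is isomorphic to a direct summand of that module.

Every orbit in $S_1$ has length divisible by $n / q$, and transitive permutation modules of the $p$-group $\Gamma$ are indecomposable.
By the Krull--Schmidt theorem, $n / q$ divides $\rank O$.
Since $c_w$ is constant on $\mathcal{O}$, summing over the orbits shows that $n / q$ divides $\lambda^{n-1} \mu$ in the ring of integers of $L$.

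Choose a prime $\mathfrak{p}$ of $L$ above $p$ that does not divide $\lambda$.
Letting $n$ grow, we see that every power of $\mathfrak{p}$ divides $\mu$.
Thus $\mu = 0$.
\end{proof}

\subsection{The case of Hopf algebras}
\label{subsec:Hopf}

For a finite-dimensional Hopf algebra $H$, the matrices \eqref{eq:O} can be seen directly.
Let $\C = H\mbox{-{\sf mod}}$.
Then $\An = H$, with the action $g \triangleright x = g_{(1)} x S^{-1}(g_{(2)})$.
So $\CFn(\C)$ is the algebra of symmetric linear forms on $H$ under convolution, and $\ch(X)$ is the ordinary character of $X$.
The ideal $\N(\C)$ consists of the symmetric forms that vanish on all idempotents of $H$.

Choose a basis $\{x_j\}$ of $H$, and write $\Delta(x_j) = \sum_i x_i \otimes T_{ij}$.
An idempotent $e \in \N(\C)$ acts on the right comodule $H^{\otimes n}$ by the idempotent matrix $(e(T_{i_1 j_1} \dotsm T_{i_n j_n}))$.
This comodule is a direct sum of $(\dim H)^{n-1}$ copies of $H$.
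So \eqref{eq:growth} holds for a one-letter alphabet, with $c_0 = 1$, $\lambda = \dim H$, and $\mu$ the rank of $e$ on $H$.
If $\dim H \ne 0$ in $k$, Lemma~\ref{lem:rank} gives $e = 0$.

In general there is no fiber functor, and the spaces $h(Q)$ take the place of the comodules $H^{\otimes n}$.

\subsection{Class functions as matrix product operators}

For a word $w = (a_1, \dotsc, a_n)$, put $Q_w = P_{a_1} \otimes \dotsb \otimes P_{a_n}$.
Let $\Psi$ be the exact functor $X \mapsto \Hom(U, U \otimes X)$, and let $B = \End(\Psi)^{\mathrm{op}}$.

\begin{proposition}
\label{prop:MPO}
There are sets $J_a$ and elements $T_{ij} \in B$ as in \S\ref{subsec:matrices}, and for each word $w$ there are linear maps
\begin{equation*}
  \iota_w: k^{J_w} \to h(Q_w), \qquad \ell_w: h(Q_w) \to k^{J_w}
\end{equation*}
with $\iota_w \ell_w = \id$, such that the following holds.
For every $f \in \CFn(\C)$, the matrix of $v \mapsto \ell_w(\iota_w(v) \cdot f)$ is the matrix $O_w$ of \eqref{eq:O} with $t = t^f$.
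\end{proposition}
\begin{proof}
Let $Q = P_a$.
Choose a basis $\{\alpha_i\}_{i \in J_a}$ of $\Hom(U, Q \otimes U)$ and a natural section
\begin{equation*}
  s_X: Q \otimes X \to \Hom(U, X) \cdot (Q \otimes U)
\end{equation*}
as in Lemma~\ref{lem:proj}~(2).
Define $\omega_i: \Hom(U, Q \otimes X) \to \Hom(U, X)$ by $s_X \circ \beta = \sum_i \omega_i(\beta) \otimes \alpha_i$.
These maps are natural in $X$.
For $\beta: U \to Q \otimes X$ and $x \in \End(U)$, they satisfy
\begin{gather}
\label{eq:D1}
  \beta = \sum_i (Q \otimes \omega_i(\beta)) \, \alpha_i, \\
\label{eq:D2}
  \sum_i \omega_i(\beta x) \otimes \alpha_i = \sum_i \omega_i(\beta) \otimes \alpha_i x.
\end{gather}

For $\bi = (i_1, \dotsc, i_n) \in J_w$ with $n \ge 2$, write $\bi' = (i_2, \dotsc, i_n)$ and define recursively
\begin{align*}
  \alpha_{\bi} &= (P_{a_1} \otimes \alpha_{\bi'}) \, \alpha_{i_1} : U \to Q_w \otimes U, \\
  \omega_{\bi} &= \omega_{\bi'} \circ \omega_{i_1} : \Hom(U, Q_w \otimes X) \to \Hom(U, X).
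\end{align*}
Then \eqref{eq:D1} and \eqref{eq:D2} hold for $Q_w$, $\alpha_{\bi}$ and $\omega_{\bi}$.
The first follows by induction on $n$.
The second follows by applying the linear map
\begin{equation*}
  y \otimes \alpha \mapsto \sum_{\bi'} \omega_{\bi'}(y) \otimes (P_{a_1} \otimes \alpha_{\bi'}) \alpha
\end{equation*}
to \eqref{eq:D2} for $Q = P_{a_1}$.

Let $\iota_w$ send the basis vector indexed by $\bi$ to $[U, \alpha_{\bi}]$, and let $\ell_w$ have the coordinates
\begin{equation*}
  \ell_{\bi}[Y, \beta] = \Tr \big( y \mapsto \omega_{\bi}(\beta y) \ \text{on} \ \Hom(U, Y) \big).
\end{equation*}
The naturality of $\omega_{\bi}$ shows that $\ell_{\bi}$ respects the relations \eqref{eq:cyclic}.
Let $\{x\}$ be a basis of $\End(U)$ with dual basis $\{x^*\}$.
For $\beta: U \to Q_w \otimes U$, we compute
\begin{align*}
  \iota_w \ell_w [U, \beta]
  &= \sum_{\bi, x} \langle x^*, \omega_{\bi}(\beta x) \rangle \, [U, \alpha_{\bi}] \\
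  &= \sum_{\bi} [U, \alpha_{\bi} \, \omega_{\bi}(\beta)] && \text{(by \eqref{eq:D2})} \\
  &= \sum_{\bi} [U, (Q_w \otimes \omega_{\bi}(\beta)) \, \alpha_{\bi}] && \text{(by \eqref{eq:cyclic})} \\
  &= [U, \beta] && \text{(by \eqref{eq:D1})}.
\end{align*}
Thus $\iota_w \ell_w = \id$.

For $\bi, \bj \in J_w$, define $T_{\bi\bj} \in \End(\Psi)$ by
\begin{equation*}
  T_{\bi\bj}(y) = \omega_{\bi} \big( (\alpha_{\bj} \otimes X) \, y \big) \qquad (y \in \Hom(U, U \otimes X)).
\end{equation*}
Words of length one give the elements $T_{ij}$.
By the naturality of $\omega_{i_1}$,
\begin{equation*}
  \omega_{i_1} \big( (\alpha_{\bj} \otimes X) y \big) = (\alpha_{\bj'} \otimes X) \, T_{i_1 j_1}(y).
\end{equation*}
So $T_{\bi\bj} = T_{\bi'\bj'} \circ T_{i_1 j_1}$, and therefore $T_{\bi\bj} = T_{i_1 j_1} \dotsm T_{i_n j_n}$ in $B$.

It remains to show that $\ell_{\bi}([U, \alpha_{\bj}] \cdot f) = t^f(T_{\bi\bj})$.
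We use the notation of Proposition~\ref{prop:action} with $Y = U$ and $\alpha = \alpha_{\bj}$.
Then
\begin{equation*}
  \Psi = \bigoplus_b \Hom(P_b, -) \otimes \Hom(U, Y_b).
\end{equation*}
Since $\omega_{\bi}$ is natural, the $b$-th diagonal component of $T_{\bi\bj}$ is $\sum_l u_{bl} \otimes S_{bl}$, where $S_{bl}(y) = \omega_{\bi}(v_{bl} \, y)$.
By \eqref{eq:functor-trace} and \eqref{eq:action},
\begin{equation*}
  t^f(T_{\bi\bj}) = \sum_{b, l} t^f(u_{bl}) \, \ell_{\bi}[Y_b, v_{bl}] = \ell_{\bi}([U, \alpha_{\bj}] \cdot f). \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nil}}

Let $e \in \N(\C)$ be an idempotent.
Then $\tilde{e}$ is an idempotent endomorphism of $\An$, and we let $M$ be its image.
The symmetric form $t^e$ on $B$ vanishes on idempotents.

Consider the matrices $O_w$ of Proposition~\ref{prop:MPO} for $f = e$.
Since $\iota_w \ell_w = \id$, each $O_w$ is idempotent, and
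\begin{equation*}
  \rank O_w = \dim \big( h(Q_w) \cdot e \big) = \dim \Hom(M, Q_w).
\end{equation*}
Take $c_a = \FPdim(V_a)$, and apply the additive function $Q \mapsto \dim \Hom(M, Q)$ to \eqref{eq:reg}.
We obtain \eqref{eq:growth} with
\begin{equation*}
  \lambda = \FPdim(\C), \qquad \mu = \sum_a c_a \dim \Hom(M, P_a).
\end{equation*}

Lemma~\ref{lem:rank} gives $\mu = 0$.
The $c_a$ are positive, so $\Hom(M, P_a) = 0$ for all $a$.
But $M$ embeds into a direct sum of the injective objects $P_a$.
Hence $M = 0$, and $e = \pi_{\unit} \tilde{e} = 0$.
The ideal $\N(\C)$ therefore has no non-zero idempotent, and so it is nilpotent. \qed

\section{Applications and examples}
\label{sec:appl}

\subsection{Decomposition of the adjoint algebra}

In this subsection and the next, $\C$ is pivotal and $\FPdim(\C)$ is prime to the characteristic.
The isomorphism \eqref{eq:CF} is an isomorphism of algebras \cite[Theorem 3.8]{Shi17}.
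The multiplicities of the indecomposable summands of an object are the dimensions of the simple modules over its endomorphism algebra.
So Corollary~\ref{cor:rad} yields:

\begin{corollary}
\label{cor:summands}
In $\mathcal{Z}(\C)$, there is a decomposition
\begin{equation*}
  R(\unit) \cong \bigoplus_{\rho} \mathfrak{C}_{\rho}^{\oplus \dim \rho},
\end{equation*}
where $\rho$ runs over the simple $\Gr_k(\C)$-modules and the $\mathfrak{C}_{\rho}$ are indecomposable and pairwise non-isomorphic.
In particular, no indecomposable summand of $R(\unit)$ is repeated if and only if $\Gr_k(\C) / \rad \Gr_k(\C)$ is commutative.
\end{corollary}

The last assertion is a non-semisimple counterpart of \cite[Theorem 6.6]{Shi17}.

\subsection{A linkage principle}

Suppose moreover that $\C$ has a braiding $\sigma$ that is non-degenerate.
By \cite[Theorem 1.1]{Shi19}, non-degeneracy is equivalent to factorizability, and also to the triviality of the M\"uger center.

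Let $V$ be simple and $X$ arbitrary.
The partial pivotal trace over $X$ of $\sigma_{X,V} \sigma_{V,X}$ is an endomorphism of $V$, and hence a scalar $s_V(X)$.
This is the \emph{open Hopf link invariant}.

\begin{theorem}
\label{thm:blocks}
The assignment $V \mapsto s_V$ induces a bijection from the set of blocks of $\C$ to the set of algebra maps $\Gr_k(\C) \to k$.
In particular:
\begin{enumerate}
\item Simple objects $V$ and $W$ lie in the same block if and only if $s_V(X) = s_W(X)$ for all simple $X$.
\item The rank of the matrix $(s_{V_b}(V_a))_{a, b}$ is the number of blocks of $\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
We recall the Drinfeld map.
For any $V \in \C$, the natural transformation $\sigma_{X,V} \sigma_{V,X}$ in $X$ corresponds to a morphism $m_V: V \to V \otimes A$.
Define
\begin{equation*}
  \Omega: \CF(\C) \to \End(\id_{\C}), \qquad \Omega(f)_V = (V \otimes f) \, m_V.
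\end{equation*}
The hexagon axioms give $(V \otimes \tilde{f}) m_V = m_V \Omega(f)_V$, so $\Omega$ is an algebra map (cf.\ \cite[\S2]{GR20}).
Let $F = \int^X X^* \otimes X$, so that $A = F^*$ and $\End(\id_{\C}) = \Hom(F, \unit)$.
Then $\Omega$ is obtained by applying $\Hom(-, \unit)$ to the morphism $F \to F^*$ induced by the Hopf pairing.
Non-degeneracy means that this morphism is invertible.
So $\Omega$ is an isomorphism.
For simple $V$, we have $\Omega(\ch(X))_V = s_V(X) \, \id_V$.

The algebra $\End(\id_{\C})$ is a product of local algebras, one for each block.
Its algebra maps to $k$ therefore correspond to the blocks, each being given by evaluation at any simple object of the block.
By Corollary~\ref{cor:rad}, composition with $\Omega \circ \ch$ takes them bijectively to the algebra maps $\Gr_k(\C) \to k$.
This proves the first claim and (1).
Distinct algebra maps to $k$ are linearly independent, which gives (2).
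\end{proof}

In characteristic zero, the number of blocks is thus determined by the Grothendieck ring alone.

\subsection{Two examples}

The first example concerns the hypothesis on the characteristic.

\begin{example}
\label{ex:group}
Let $\C = kG\mbox{-{\sf mod}}$ for a finite group $G$, with $k$ of characteristic $p$.
Then $\FPdim(\C) = |G|$, and $\CF(\C)$ is a product of copies of $k$.
So $\N(\C)$ is nilpotent only if it is zero.
This happens exactly when $kG$ is semisimple, that is, when $p$ does not divide $|G|$.

The hypothesis is needed in Theorem~\ref{thm:blocks} as well.
For $G = \mathbb{Z} / p \mathbb{Z}$, the category $\mathcal{Z}(\C)$ has $p$ blocks, while its Grothendieck algebra is the local algebra $kG$.
\end{example}

Let $k$ have characteristic zero, and let $\C$ be pivotal and unimodular.
By Corollary~\ref{cor:rad} and \cite[Theorems 5.9 and 6.5]{Shi17}, $\ch$ is bijective if and only if $\CF(\C)$ is semisimple.
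One might hope that this form of Shimizu's theorem survives without unimodularity.
It does not.

\begin{example}
\label{ex:64}
Assume that the characteristic is not $2$.
Let $G$ be the group of order $16$ generated by $u$, $v$ and a central element $z$, with
\begin{equation*}
  u^2 = v^2 = z^4 = 1, \qquad u v = z^2 v u.
\end{equation*}
Let $H$ be generated by $kG$ and two elements $x, y$ with
\begin{equation*}
  x y = - y x, \qquad x^2 = y^2 = 1 - z^2,
\end{equation*}
where $x$ commutes with $v$ and anticommutes with $u$ and $z$, while $y$ commutes with $u$ and anticommutes with $v$ and $z$.
The elements $g x^i y^j$, for $g \in G$ and $i, j \in \{0, 1\}$, form a basis.
Declare the elements of $G$ grouplike, and put
\begin{equation*}
  \Delta(x) = x \otimes 1 + z \otimes x, \qquad \Delta(y) = y \otimes 1 + z \otimes y.
\end{equation*}
Then $H$ is a Hopf algebra of dimension $64$ with pivotal element $z$.
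We use the description of class functions in \S\ref{subsec:Hopf}.

The central element $z^2$ gives $H = H_+ \times H_-$, where $z^2 = \pm 1$ on $H_{\pm}$.
The radical of $H_+$ is spanned by the images of $g x$, $g y$ and $g x y$.
Each of them changes sign under conjugation by $u$ or by $v$, and so is killed by every symmetric form.
The algebra $H_-$ is a twisted group algebra of $(\mathbb{Z} / 2 \mathbb{Z})^5$ on the generators $u, v, z, x, y$, and so is semisimple.
Hence every symmetric form on $H$ vanishes on $\rad H$ and is a linear combination of characters.
Thus $\ch$ is bijective.

The monomial $u v x y$ is central in $H_-$.
Its coefficient in the monomial basis of $H_-$ is therefore a non-zero symmetric form $f$ on $H$.
This form vanishes on $g x^i y^j$ unless $i = j = 1$.
Every term of $\Delta(g x^i y^j)$ has total degree at most two in $x$ and $y$, so $f \star f = 0$.
Since $f$ generates, together with $H^*$, an ideal of forms vanishing on $kG$, and such forms are nilpotent by the same degree count, $f$ lies in the radical of $\CF(\C)$ for $\C = H\mbox{-{\sf mod}}$.
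Thus $\CF(\C) \cong \Gr_k(\C)$ is not semisimple.
\end{example}

\end{document}
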